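# Lattice Refinement in Loop Quantum Cosmology: Non-Abelian Homogeneous Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous SU(2) connections are quantized on one Hilbert space that contains the lattice models of all spacings. The inner product previously proposed for this purpose is shown to be indefinite, because a Faddeev–Popov determinant is missing from its refinement rule. With the determinant included, refinement is isometric, all real edge lengths are allowed, and the fluxes of every spacing are self-adjoint. For rational lengths, the representation is the only one that refines the vacuum to gauge-invariant states of sharp spin. Under infinite refinement, the fluxes, the cubic volume operator and the Bianchi I Hamiltonian constraint converge. The limit is built on the Bohr compactification of the real line and has an explicit difference equation. Finally, every refinement scheme with convergent fluxes leads to a direct sum of Wheeler–DeWitt and Abelian representations, so that a limit with pure point area spectrum must be Abelian.

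## 1 Introduction

The kinematics of Abelian loop quantum cosmology is well understood. States are functions on the Bohr compactification of the real line [2], and residual diffeomorphisms single out this representation [3, 4]. The full theory, however, is based on SU(2), and it is not obvious that an Abelian model captures its homogeneous sector.

Bojowald [1] addressed this question with a non-Abelian quantization in which edge length and spin are separate labels. At a fixed lattice spacing he obtained $L^2(\mathrm{SU}(2)^3)$, with basic operators derived from the full theory on lattices. The extension to variable spacing is less satisfactory. It is limited to rational lengths, its fluxes are not symmetric, and no difference equation is available for its non-Abelian dynamics. We will see that its inner product is not positive either.

Later work has taken other routes. Hanusch [5] constructed measures on spaces of invariant generalized connections, leaving the representation of observable algebras open. Bruno and Montani [6] quantized non-diagonal models by adding angles to three Bohr variables. Bruno, Montani and Panno [7] obtained an Abelian structure from gauge conditions on states of large spin. To our knowledge, the non-Abelian models of different spacings have not been combined in a consistent representation. This article provides one, with the following results.

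- **Existence.** One Hilbert space carries the holonomies of all real lengths and self-adjoint su(2) fluxes for every spacing. It contains all lattice models of [1] isometrically (Sections 3.1–3.3).
- **Uniqueness.** The refinement map is fixed by a condition of sharp spin, for every compact simply connected structure group (Sections 3.4 and 3.5).
- **Continuum limit.** Fluxes, volume and Hamiltonian constraint converge in the strong resolvent sense to explicit Abelian operators (Section 4).
- **Alternatives.** No refinement scheme with convergent fluxes has a limit that is both non-Abelian and of pure point area spectrum (Section 5).

Some tools are borrowed. Direct limits along weighted composition operators are familiar from wavelet theory [8, 9]. Our weight is the Steinberg character, whose product formula is standard [10]. Determinants and Gribov copies of the same kind occur in Yang–Mills theory on a circle [11]. A continuum limit of Abelian polymer models was studied in [12].

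## 2 Reduction and refinement

### 2.1 Homogeneous holonomies

Until Section 4.2 we consider one of the three symmetry directions; the Bianchi model is the threefold tensor product. We identify $G=\mathrm{SU}(2)$ with the unit quaternions and $\mathbb R^3$ with the imaginary ones, using the basis $e_a=-i\sigma_a=2\tau_a$. Every element has the form $g=e^{\theta n}=\cos\theta+n\sin\theta$ with $n\in S^2$. The Haar measure and the character of dimension $d=2j+1$ are

$$\int_G f\,dg=2\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\int_{S^2}dn\,\sin^2\theta\,f(e^{\theta n}),\qquad \chi_d(g)=\frac{\sin d\theta}{\sin\theta},\tag{2.1}$$

where $dn$ is normalized.

A homogeneous connection has holonomy $h_\lambda=e^{\lambda y}$ along an edge of fractional length $\lambda$, where $y\in\mathbb R^3$ is half the connection component. The lattice model of spacing $z$ has states $\psi\in L^2(G)$, holonomies $h_{Nz}=g^N$, and fluxes $\kappa zJ_a$, with

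$$\kappa=8\pi\gamma\ell_{\rm P}^2,\qquad J_a\psi(g)=-i\frac{d}{dt}\psi(e^{t\tau_a}g)\Big|_{t=0}.\tag{2.2}$$

We call this model the *sector* of spacing $z$. Its relation to inhomogeneous lattice states is given in [1, Section 3.4]. The problem is to relate different sectors to one another.

### 2.2 Negative norms

In [1, Section 3.3.1], functions of $h_\lambda$ and $h_{\lambda'}$ are paired as follows. One writes $\lambda=Nz$ and $\lambda'=N'z$ with coprime $N,N'$, and integrates over $g=h_z$ with the Haar measure.

Let $t_\lambda=\operatorname{tr}h_\lambda$. From $\operatorname{tr}g^N=\chi_{N+1}-\chi_{N-1}$, with $\chi_0=0$, and the orthonormality of characters we find

$$(t_\lambda,t_\lambda)=1,\qquad (t_\lambda,t_{3\lambda})=-1,\qquad (t_\lambda,t_{9\lambda})=0 .$$

Hence *the state $t_\lambda+t_{3\lambda}+t_{9\lambda}$ has squared norm $3-4=-1$.*

Evaluating all terms at a common finer spacing does not help, because the squared norm of $t_{3\lambda}$ is 1 at spacing $3\lambda$ and 2 at spacing $\lambda$. The cause is that $g\mapsto g^N$ preserves the Haar measure of U(1) but not that of SU(2).

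### 2.3 Refinement from the full theory

The full theory shows what is missing. Divide an edge into $N$ links. A function invariant under gauge transformations at the inner vertices has the form $\Psi(g_1,\dots,g_N)=\psi(g_1\cdots g_N)$. Substituting $N\theta$ for $\theta$ in (2.1) gives

$$\int_{G^N}|\Psi|^2=\int_G|\psi(g)|^2\,dg=\int_G\chi_N(g)^2\,|\Psi(g,\dots,g)|^2\,dg.\tag{2.3}$$

The homogeneity condition $g_1=\dots=g_N$ is thus a gauge fixing. It meets a generic orbit in $N$ points, the $N$-th roots of the product. Its Faddeev–Popov determinant is the Jacobian of the power map,

$$\big|\det\big(1+\mathrm{Ad}_g+\dots+\mathrm{Ad}_g^{N-1}\big)\big|=N\chi_N(g)^2 ,$$

and (2.3) counts each of the $N$ copies with weight $1/N$.

We therefore define refinement from spacing $z$ to spacing $z/N$ by

$$S_N\psi(g)=\chi_N(g)\,\psi(g^N).\tag{2.4}$$

This map is an isometry by (2.3), and it commutes with gauge transformations. From (2.1),

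$$S_MS_N=S_{MN},\qquad S_N\chi_d=\chi_{Nd}.\tag{2.5}$$

For $N=2$, a character of spin $j$ becomes one of spin $2j+\frac12$. The same value appears heuristically, as a maximal spin, in the toy model of [1, Section 3.5.3].

## 3 Representation

### 3.1 Hilbert space

Let $B$ be the Bohr compactification of $\mathbb R$ with its normalized Haar measure, and write its characters as $e^{i\mu x}$, $\mu\in\mathbb R$. We set

$$\mathcal H=\{u\in L^2(B\times S^2):u(-x,-n)=-u(x,n)\}.\tag{3.1}$$

The underlying measure space is of the type used in [5]. For every real $\lambda$, the holonomy

$$h_\lambda(x,n)=\cos\lambda x+n\sin\lambda x$$

is even under $(x,n)\mapsto(-x,-n)$, so its matrix elements act on $\mathcal H$ by multiplication. They satisfy $h_\lambda h_{\lambda'}=h_{\lambda+\lambda'}$. Gauge transformations act unitarily by rotating $n$.

Fix a real $z>0$ and let $K_z=\{k\in B:e^{izk}=1\}$. Every $x\in B$ has a unique decomposition $x=k+\theta/z$ with $k\in K_z$ and $\theta\in(-\pi,\pi]$. In these variables the Haar measure is $dk\,d\theta/2\pi$. An element of $\mathcal H$ is determined by its values for $0<\theta<\pi$, which are arbitrary. By (2.1), the formula

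$$(W_z\Phi)(k+\theta/z,n)=\sqrt2\,\sin\theta\;\Phi(e^{\theta n},k),\qquad 0<\theta<\pi,\tag{3.2}$$

therefore defines a unitary map $W_z\colon L^2(G)\otimes L^2(K_z)\to\mathcal H$.

Restricting to functions independent of $k$, we obtain isometries

$$E_z\colon L^2(G)\to\mathcal H,\qquad E_z\psi=\sqrt2\,\sin(zx)\,\psi(h_z).\tag{3.3}$$

They intertwine $g$ with $h_z$, and (2.4) gives

$$E_z=E_{z/N}\,S_N .\tag{3.4}$$

The range of $E_z$ consists of all $u\in\mathcal H$ whose frequencies $\mu$ lie in $z\mathbb Z$. Thus *the sectors of all real spacings are embedded isometrically, each is contained in its refinements, and together they span $\mathcal H$.*

### 3.2 Flux operators

We define the flux of spacing $z$ on the whole Hilbert space by

$$p_{z,a}=\kappa z\,W_z(J_a\otimes1)W_z^{-1}.\tag{3.5}$$

The following properties are immediate from the unitarity of $W_z$. *Each $p_{z,a}$ is self-adjoint and restricts to (2.2) on the sector of spacing $z$. The three components generate a unitary representation of SU(2), with*

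$$[p_{z,a},p_{z,b}]=i\kappa z\,\epsilon_{abc}\,p_{z,c},\qquad [p_{z,a},h_z]=-i\kappa z\,\tau_ah_z .\tag{3.6}$$

*The spectrum of $p_z^2=\sum_ap_{z,a}^2$ is pure point, with eigenvalues $\kappa^2z^2j(j+1)$.*

The dependence on $z$ cannot be avoided. If a single triple of operators restricted to (2.2) on the sectors $z$ and $z/N$ with $N>1$, the first relation in (3.6) would hold on the smaller sector with both values of the spacing. The fluxes would then vanish there.

For an explicit formula, consider the flow $g(t)=e^{t\xi}g$ with $\xi\in\mathbb R^3$. Comparing $\dot g=\xi g$ with the derivative of $\cos\theta+n\sin\theta$ gives

$$\dot\theta=\xi\cdot n,\qquad \dot n=\cot\theta\,\big(\xi-(\xi\cdot n)n\big)+\xi\times n .\tag{3.7}$$

Let $\nabla_a$ and $L_a$ be the derivatives on $S^2$ along $e_a-n_an$ and $e_a\times n$. We set $\xi=e_a/2$ and conjugate by the factor $\sin\theta$ in (3.2). The result is

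$$p_{z,a}=-\frac{i\kappa}{2}\Big(n_a\partial_x+z\cot(zx)\,(\nabla_a-n_a)+zL_a\Big).\tag{3.8}$$

This expression is invariant under $(x,n)\mapsto(-x,-n)$, so it holds for both signs of $\sin zx$. It is valid on the image under $W_z$ of the algebraic tensor product $C^\infty(G)\otimes L^2(K_z)$.

### 3.3 Edge length and spin

Since $4J^2$ is minus the Laplacian of the unit 3-sphere, conjugation by $\sin\theta$ gives

$$p_z^2+\frac{\kappa^2z^2}{4}=\frac{\kappa^2}{4}\Big(-\partial_x^2-\frac{z^2}{\sin^2zx}\,\Delta_{S^2}\Big).\tag{3.9}$$

The square root of this operator has eigenvalues $\kappa z(j+\frac12)$. On the state $E_z\chi_d=\sqrt2\sin(zdx)$ it takes the value $\kappa zd/2$ at every spacing $z/N$. No other constant in place of $\frac14$ on the left of (3.9) has this property. Refinement invariance thus selects the equidistant area spectrum, proposed on different grounds in [13].

We can now determine how far length and spin are independent labels. Let $\mathcal H_{z,j}$ be the image under $E_z$ of the span of the spin-$j$ matrix elements.

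*For $(z,j)\ne(z',j')$, the intersection $\mathcal H_{z,j}\cap\mathcal H_{z',j'}$ is zero unless $z(2j+1)=z'(2j'+1)=:\mu$. In that case it is the line spanned by $\sin\mu x$.*

To see this, note that an element $u$ of the intersection is a trigonometric polynomial in $x$, and is determined by its values for real $x$. Let $u_\ell$ be its component of degree $\ell$ in spherical harmonics. Subtracting the two eigenvalue equations for (3.9) gives

$$\Big[\ell(\ell+1)\Big(\frac{z^2}{\sin^2zx}-\frac{z'^2}{\sin^2z'x}\Big)-z^2(2j+1)^2+z'^2(2j'+1)^2\Big]u_\ell=0 .$$

If $u_\ell\neq0$ for some $\ell\ge1$, the bracket vanishes identically by analyticity. Its first positive poles must then cancel, so that $z=z'$ and hence $j=j'$. Only $\ell=0$ remains, and the corresponding elements of $\mathcal H_{z,j}$ are the multiples of $\sin(z(2j+1)x)$. This proves the statement.

The degeneracy of length and spin discussed in [1] is therefore lifted on all states except the characters.

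### 3.4 Uniqueness

Let $X=\mathrm{Hom}(\mathbb Q,G)$ with the topology of pointwise convergence. This space is compact and metrizable, and $C(X)$ is the uniform closure of the functions of holonomies of rational length.

By a *refinement scheme* we mean a unital $*$-representation of $C(X)$ on a Hilbert space $\mathcal K$, together with isometries $F_z\colon L^2(G)\to\mathcal K$ for rational $z>0$, such that:

1. $F_z\,f=f(h_z)\,F_z$ for all $f\in C(G)$;
2. the range of $F_z$ lies in that of $F_{z/N}$ for every positive integer $N$;
3. the union of the ranges is dense.

The isometry $T=F_{z/N}^*F_z$ then satisfies $Tf(g)=f(g^N)T$. Therefore

$$T\psi(g)=w(g)\,\psi(g^N),\qquad w=T1 .$$

Section 2.2 shows that the vacuum cannot always be refined to the vacuum, $w=1$. We call the scheme *sharp* if every $w$ is at least gauge invariant and of definite spin.

*Up to unitary equivalence and constant phases of the $F_z$, the only sharp scheme is given by the maps $E_z$ on the rational-frequency subspace of $\mathcal H$.*

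Indeed, sharpness means $w=\alpha\chi_d$, with $|\alpha|=1$ by normalization. Since $T$ is an isometry, $\langle T1,T\chi_3\rangle=\langle1,\chi_3\rangle=0$. With $\chi_3=1+2\cos2\theta$, this condition reads

$$0=2\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\sin^2(d\theta)\,(1+2\cos2N\theta)=1-\delta_{dN}.$$

Hence $T=\alpha S_N$.

Now put $z_k=1/k!$ and adjust the phases successively so that $F_{z_k}=F_{z_{k+1}}S_{k+1}$. By (3.4), the assignment $F_{z_k}\psi\mapsto E_{z_k}\psi$ is well defined and extends to a unitary map. It intertwines the holonomies, because every rational length is a multiple of some $z_k$. For the same reason, it maps each $F_z$ to $E_z$ up to a phase.

### 3.5 Other structure groups

The refinement map and its uniqueness are not special to SU(2). In this subsection, let $G$ be any compact, connected and simply connected Lie group, and let $\rho$ be half the sum of its positive roots. Write $A_\nu$ for the alternating sum of $e^\nu$ over the Weyl group, and $\chi^\beta=A_{\beta+\rho}/A_\rho$ for the character of highest weight $\beta$.

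*The map $\psi(g)\mapsto\chi^\beta(g)\,\psi(g^N)$ is an isometry of $L^2(G)$ if and only if $\beta=(N-1)\rho$.*

On a maximal torus we have $A_\rho(s)\chi^{(N-1)\rho}(s)=A_\rho(s^N)$, and $s\mapsto s^N$ preserves the Haar measure of the torus. Weyl's integration formula therefore shows that the condition is sufficient.

Conversely, put $\nu=\beta+\rho$ and let $r$ be the rank. Applying the isometry to class functions gives

$$N^{-r}\sum_{s^N=t}|A_\nu(s)|^2=|A_\rho(t)|^2 ,\tag{3.10}$$

where $s$ and $t$ lie in the torus. Hence $A_\nu(\exp Y)$ vanishes on the hyperplane $\alpha(Y)=2\pi/N$, for every root $\alpha$.

The only other element of the Weyl orbit of $\nu$ with the same restriction to $\ker\alpha$ is the reflection of $\nu$ in $\alpha$. These two terms must cancel, which requires $\sin(\pi\langle\nu,\alpha^\vee\rangle/N)=0$. Thus $\nu/N$ is a strictly dominant weight, and (3.10) becomes $|A_{\nu/N}|=|A_\rho|$. The character $\chi^{\nu/N-\rho}$ then has modulus one and is trivial, so $\nu=N\rho$.

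## 4 Continuum limit

### 4.1 Relation to the Bohr compactification

We return to SU(2). Expand $u=\sum_\mu u_\mu(n)e^{i\mu x}$ and define

$$p_a=-\frac{i\kappa}{2}\,n_a\partial_x,\qquad (p_au)_\mu=\frac{\kappa}{2}\,\mu\,n_a\,u_\mu .\tag{4.1}$$

These operators are self-adjoint and commute. The area $|p|$ has pure point spectrum, with eigenvalues $\kappa|\mu|/2$. The axis $\pm n$ commutes with all $h_\lambda$ and $p_a$, and for each axis we recover the Abelian representation of [2]. The space $\mathcal D\subset\mathcal H$ of finite sums with smooth $u_\mu$ is a core for every $\xi\cdot p$.

Let $\psi$ be smooth and put $C_\psi=\sup|\psi|+\sup|\nabla_n\psi|$. Apply (3.8) at spacing $z/N$ to $E_z\psi$, and let $\theta=zx/N$. The last two terms in the bracket are bounded in sum by

$$\sqrt2\,\frac zN\,C_\psi\,|\sin N\theta|\,(|\cot\theta|+1)\le 2\frac zN\,C_\psi\,|\chi_N| .$$

The mean of $\chi_N^2$ over the circle is $N$, and so

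$$\big\|(p_{z/N,a}-p_a)E_z\psi\big\|\le\frac{\kappa z\,C_\psi}{\sqrt N}.\tag{4.2}$$

The rate is optimal: for $\psi=1$ the squared left-hand side equals $\kappa^2z^2(N-\frac12)/(6N^2)$.

To treat all real spacings and composite operators, we introduce a cutoff. Choose a smooth function $\varphi$ with values in $[0,1]$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. For $u\in\mathcal D$ set

$$u_z=\varphi\big(|\sin zx|/z\big)\,u .$$

This vector lies in the domain of (3.8), because $e^{i\mu x}=e^{i\mu k}e^{i\mu\theta/z}$ and the cutoff vanishes near $\theta=0$ and $\theta=\pi$.

The cutoff differs from 1 on a set of measure $O(z)$, and its $x$-derivative is bounded uniformly in $z$. Moreover, the integral of $z^2\cot^2\theta$ over $|\sin\theta|\geq z$ is $O(z)$. Equation (3.8) therefore gives

$$\|u_z-u\|+\|p_{z,a}u_z-p_au\|=O(\sqrt z).\tag{4.3}$$

We will repeatedly use the following criterion. Let $O_z$ and $O$ be self-adjoint, and suppose that every $u$ in a core of $O$ has approximants with $u_z\to u$ and $O_zu_z\to Ou$. Then

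$$(O_z+i)^{-1}(O+i)u-u_z=(O_z+i)^{-1}\big[(O+i)u-(O_z+i)u_z\big]\to0,$$

so that $O_z\to O$ in the strong resolvent sense. This implies $f(O_z)\to f(O)$ strongly for all bounded continuous $f$ [14, Theorem VIII.20].

By (4.3), *$\xi\cdot p_z\to\xi\cdot p$ in the strong resolvent sense as $z\to0$, for every $\xi\in\mathbb R^3$.*

### 4.2 Volume

We now include all three directions $I=1,2,3$ and work on $\mathcal H^{\otimes3}$. The volume is built from the cubic invariant,

$$V_z=|Q_z|^{1/2},\qquad Q_z=\epsilon^{abc}\,p^1_{z,a}\,p^2_{z,b}\,p^3_{z,c}.$$

We do not replace it by a product of Casimir operators, as was done in [1]. The operator $Q_z$ commutes with the three Casimirs and is a direct sum of Hermitian matrices, hence self-adjoint. Define $Q$ in the same way from (4.1). Then $V=|Q|^{1/2}$ is multiplication by

$$V(\mu)=\Big(\frac\kappa2\Big)^{3/2}|\mu_1\mu_2\mu_3|^{1/2}\,|\omega|^{1/2},\qquad \omega=n_1\cdot(n_2\times n_3).\tag{4.4}$$

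The algebraic tensor product $\mathcal D^{\otimes3}$ is a core for $Q$, since $Q$ is bounded on each subspace with finitely many frequencies. For $u\in\mathcal D^{\otimes3}$, let $u_z$ carry a cutoff in each direction. The three fluxes in $Q_z$ act on different factors, so (4.3) gives $Q_zu_z\to Qu$. Hence $Q_z\to Q$ in the strong resolvent sense.

The function $f(t)=|t|^{1/2}/(t+i)$ is bounded and continuous, and therefore

$$V_zu_z=f(Q_z)(Q_z+i)u_z\longrightarrow Vu .\tag{4.5}$$

Thus *the non-Abelian volume converges to (4.4) in the strong resolvent sense.*

### 4.3 Hamiltonian constraint and difference equation

Fix a holonomy length $\delta$ and let $z=\delta/N$. Write $h_I$ for $h_\delta$ in direction $I$, and $h_{IJ}=h_Ih_Jh_I^{-1}h_J^{-1}$. Up to a constant, the Bianchi I constraint in Thiemann's regularization [15] is

$$H_z'=\frac i8\sum_{I,J,K}\epsilon^{IJK}\operatorname{tr}\Big[h_{IJ}\big(h_KV_zh_K^{-1}-h_K^{-1}V_zh_K\big)\Big].\tag{4.6}$$

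The inverse-triad factor has the form used in [1, Section 3.6.2], without the absolute value inserted there. Let $H_z$ be the symmetric part of $H'_z$ on $C^\infty(G^3)$.

Complex conjugation and the exchange of two directions each leave $V_z$ invariant and reverse the sign of $H_z$. Their product is a conjugation commuting with $H_z$, so self-adjoint extensions exist [14, Theorem X.3]. We choose any one for each $N$ and extend it to $\mathcal H^{\otimes3}$ as in (3.5).

Let $H$ be defined by the same expression with $V$ in place of $V_z$. To compute it, write $h_K=\sum_\pm e^{\pm i\delta x_K}(1\mp in_K)/2$. This gives

$$h_KVh_K^{-1}-h_K^{-1}Vh_K=i\,n_KD_K,\qquad D_K=V(\mu_K+\delta)-V(\mu_K-\delta),$$

with the other two frequencies unchanged.

Next put $c_I=\cos\delta x_I$, $s_I=\sin\delta x_I$ and $m_{IJ}=n_I\cdot n_J$. Since $h_Ih_J-h_Jh_I=2s_Is_J\,n_I\times n_J$, we have

$$h_{IJ}=1+2s_Is_J\,(n_I\times n_J)\,h_I^{-1}h_J^{-1}.$$

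For cyclic $(I,J,K)$, multiplying out gives $\operatorname{tr}(h_{IJ}n_K)=-4R_K$ and $\operatorname{tr}(h_{JI}n_K)=4R_K$, where

$$R_K=s_Is_J\Big[(c_Ic_J-s_Is_Jm_{IJ})\,\omega+c_Is_J(m_{IK}-m_{IJ}m_{JK})-s_Ic_J(m_{JK}-m_{IJ}m_{IK})\Big].\tag{4.7}$$

The limiting constraint is therefore

$$H=\frac12\sum_{K=1}^3(R_KD_K+D_KR_K).\tag{4.8}$$

Each $R_K$ shifts frequencies by $0$ or $\pm2\delta$. Hence $Hu=0$ is a difference equation of constant step size, in which the axes appear as parameters.

For orthogonal axes, $R_K=\frac\omega4\sin(2\delta x_I)\sin(2\delta x_J)$ with $\omega=\pm1$. We then recover the diagonal constraint of [1, Section 3.5.2], up to normalization, ordering, and the orientation signs removed there by the absolute value.

*The operator (4.8) is essentially self-adjoint on $\mathcal D^{\otimes3}$. For any choice of extensions, $H_{\delta/N}\to H$ in the strong resolvent sense as $N\to\infty$. In particular, $e^{itH_{\delta/N}}\to e^{itH}$ strongly.*

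For the first claim, note that $|D_K|\le(\kappa/2)^{3/2}(2\delta)^{1/2}|\mu_I\mu_J|^{1/2}$. Let $u$ have finitely many frequencies, all bounded by $M$, and square-integrable coefficients. There is then a constant $b$ such that

$$\|H^ku\|\le b^k\prod_{l=1}^k(M+2\delta l)\,\|u\|\le b^k(M+2\delta)^k\,k!\,\|u\| .$$

These vectors are analytic and form a dense invariant domain. By Nelson's theorem [14, Theorem X.39], $H$ is essentially self-adjoint on this domain. The subspace $\mathcal D^{\otimes3}$ is also a core, because $H$ is bounded on each subspace with finitely many frequencies.

For the second claim, observe that $H_z$ is a finite sum of terms $f_1V_zf_2$, where $f_1$ and $f_2$ are polynomials in the matrix elements of the $h_I$ and do not depend on $z$. Multiplication by $f_2$ preserves $\mathcal D^{\otimes3}$ and commutes with the cutoffs, so $f_2u_z=(f_2u)_z$. Equation (4.5) now gives $H_zu_z\to Hu$, and the criterion of Section 4.1 applies.

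## 5 Limitations of non-Abelian models

### 5.1 General refinement schemes

In the limit of Section 4, the fluxes no longer rotate the axes. One might suspect that this is caused by the choice (2.4). We now consider an arbitrary refinement scheme in the sense of Section 3.4, without assuming that it is sharp.

The exponentiated flux of spacing $z$ is

$$U_z(\xi)F_z\psi=F_z\,\psi(e^{z\xi}\,\cdot\,),$$

extended by zero on the orthogonal complement of the sector. We say that the fluxes *converge* if, for every $u\in\mathcal K$, the vectors $U_{z_k}(\xi)u$ converge along $z_k=1/k!$, uniformly for bounded $\xi$.

*If the fluxes converge, then $\mathcal K=\mathcal K_0\oplus\mathcal K_1$, with both summands invariant under holonomies and limiting fluxes.*

- *On $\mathcal K_0$, the representation is a multiple of the Wheeler–DeWitt representation on $L^2(\mathbb R^3)$, with $h_\lambda=e^{\lambda y}$ and $p_a=-\frac{i\kappa}2\,\partial/\partial y^a$.*
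- *On $\mathcal K_1$, there is an axis $\pm n$ that commutes with all holonomies and limiting fluxes. The holonomies lie in the U(1) subgroup with this axis, and the fluxes change only their angles.*

*Every eigenvector of the limiting area operator lies in $\mathcal K_1$.*

We first separate the classical connections from the others. Let $X_0\subset X$ consist of the homomorphisms $\lambda\mapsto e^{\lambda y}$. It is a Borel copy of $\mathbb R^3$. Any other $h\in X$ has an Abelian image. This image is not central, for otherwise $h(\lambda)=h(\lambda/2)^2=1$ for all $\lambda$. It therefore lies in a unique circle, whose axis we call $\pm n$. Define a Borel action of $\mathbb R^3$ on $X$ by

$$(t_\xi h)(\lambda)=\begin{cases}e^{\lambda(y+\xi)},&h\in X_0,\\ e^{\lambda(\xi\cdot n)n}\,h(\lambda),&h\notin X_0.\end{cases}\tag{5.1}$$

This action preserves $X_0$, and it preserves the axis on the complement.

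The main step is to show that, for every $h\in X$ and every rational $\lambda>0$,

$$\big(e^{z\xi}h(z)\big)^{\lambda/z}\longrightarrow(t_\xi h)(\lambda)\qquad\text{along } z=z_k .\tag{5.2}$$

For $h\in X_0$, this is the Lie product formula.

For $h\notin X_0$, write $h(z)=e^{\theta_zn}$. We claim that $\varepsilon_z=z/|\sin\theta_z|$ tends to zero. Otherwise, along a subsequence, $h(z_k)=\pm e^{z_kr_kn}$ with real numbers $r_k$ converging to some $r$. For any rational $\lambda$, the number $\lambda/z_k$ is an even integer when $k$ is large. Hence $h(\lambda)=e^{\lambda r_kn}\to e^{\lambda rn}$, which contradicts $h\notin X_0$.

Now follow the flow (3.7), starting at $h(z)$, for the time $z$. We have $|\dot\theta|\le|\xi|$ and $|\dot n|\le|\xi|/|\sin\theta|$. Once $\varepsilon_z|\xi|\le\frac12$, the value of $|\sin\theta|$ stays above half its initial value. The end point $e^{z\xi}h(z)=e^{\theta'n'}$ therefore satisfies

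$$n'=n+O(\varepsilon_z),\qquad \theta'=\theta_z+z\,\xi\cdot n+O(z\varepsilon_z).$$

Raising it to the power $\lambda/z$ multiplies the angle by $\lambda/z$ and leaves the axis fixed. The result differs from $(t_\xi h)(\lambda)$ by $O(\varepsilon_z)$, which proves (5.2).

Let $U(\xi)$ be the limit of $U_{z_k}(\xi)$. It is strongly continuous in $\xi$, and $U(0)=1$. We have $U_z(\xi)U_z(\eta)=U_z(\zeta_z)$, where $e^{z\zeta_z}=e^{z\eta}e^{z\xi}$ and $\zeta_z\to\xi+\eta$. By uniform convergence, $U$ is a unitary representation of $\mathbb R^3$. Its generators define the limiting fluxes through $U(\xi)=\exp(2i\,\xi\cdot p/\kappa)$.

For $u$ in some sector, $f\in C(G)$ and sufficiently large $k$, we have with $z=z_k$

$$U_z(\xi)\,f(h_\lambda)\,U_z(-\xi)\,u=f\big((e^{z\xi}h_z)^{\lambda/z}\big)\,u .$$

We pass to the limit using (5.2) and dominated convergence for the spectral measure on $X$. This gives

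$$U(\xi)\,\phi(h)\,U(-\xi)=\phi(t_\xi h).\tag{5.3}$$

The relation holds first for $\phi=f(h_\lambda)$. Such functions are dense in $C(X)$, so it extends to all bounded Borel functions $\phi$ by uniqueness of spectral measures.

Let $\mathcal K_0$ and $\mathcal K_1$ be the spectral subspaces of $X_0$ and its complement. Both are invariant by (5.3). On $\mathcal K_0$, equation (5.3) is the Weyl relation for $y$ and $p$, and the Stone–von Neumann theorem [16] identifies the representation as a multiple of the Schrödinger one. On $\mathcal K_1$, the assertions follow from (5.1) and (5.3). Finally, $p^2$ has no eigenvectors in $\mathcal K_0$. This completes the proof.

### 5.2 Examples

Both cases occur. The sharp scheme has convergent fluxes by Section 4.1. The convergence is uniform for bounded $\xi$, because $\|p_{z,a}u_z\|$ is bounded and the maps $\xi\mapsto\exp(2i\,\xi\cdot p_z/\kappa)u_z$ therefore share a Lipschitz constant. Its area spectrum is pure point, so $\mathcal K_0=0$.

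For the opposite case, we keep only the root closest to the identity. Take $\mathcal K=L^2(\mathbb R^3)$ and

$$F_z\psi(y)=\sqrt{\frac z{2\pi^2}}\;\frac{\sin z|y|}{|y|}\;\psi(e^{zy})\quad\text{for }|y|<\pi/z,$$

with $F_z\psi=0$ elsewhere. By (2.1), this is a unitary map onto the square-integrable functions on the ball.

The operator $U_z(\xi)$ transports half-densities by $y\mapsto z^{-1}\log(e^{z\xi}e^{zy})$. These maps converge to $y\mapsto y+\xi$ together with their first derivatives, uniformly for bounded $y$ and $\xi$. Hence the fluxes converge, and $\mathcal K_1=0$.

### 5.3 Scope

As in [1], we have used holonomies only along the three symmetry directions. The uniqueness statement concerns rational lengths and assumes sharpness. The dynamical limit is taken for Bianchi I at fixed $\delta$, so it neither derives a state-dependent choice of $\delta$ nor reduces a constraint of the full theory. Strong resolvent convergence controls the flow of the constraint, but does not by itself imply convergence of physical Hilbert spaces.

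## 6 Conclusions

Lattice refinement of non-Abelian homogeneous connections becomes consistent once the determinant in (2.3) is taken into account. The resulting representation contains every lattice model of [1], admits all real edge lengths, and has a positive inner product and self-adjoint fluxes. It separates length from spin on all states except the characters.

The role of the Bohr compactification also becomes clearer. Although it does not describe the non-Abelian fluxes at finite spacing, it follows from them under infinite refinement, together with an explicit volume and difference equation. Any other limit with convergent fluxes and pure point area spectrum is Abelian as well. Models that combine discrete geometry with a dynamics of the axes must therefore keep the lattice spacing finite.
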